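\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\TD}{\mathcal T_{\Delta}}
\newcommand{\TC}{\mathcal T_{co}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\bary}{\operatorname{bar}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Hausdorff weak topologies on CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If weak convergence of bounded nets in a $\CAT(0)$ space comes from a topology, then it is pulled back from a Hilbert space. We prove this and answer the four questions of Lytchak and Petrunin on separation properties of the weak and coconvex topologies.
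\end{abstract}

\maketitle

\section{Introduction}

Weak convergence is the usual substitute for local compactness in $\CAT(0)$ spaces; see \cite{Jost,KP} and the survey \cite{Bac}. William Kirk and Bancha Panyanak asked whether it comes from a topology. Alexander Lytchak and Anton Petrunin \cite{LP} showed that this is always so for sequences, but not always for nets. Here we identify the topology for nets whenever it exists, and we decide when it exists for spaces of $L^2$-maps.

\begin{defn}
Let $X$ be a $\CAT(0)$ space. A net $(x_\alpha)$ \emph{converges weakly} to $x$, written $x_\alpha\wto x$, if it is bounded and its closest-point projections to each geodesic $[xy]$ tend to $x$. A set is closed in the \emph{weak topology} $\TD$ if it contains the limits of its weakly convergent sequences. The \emph{coconvex topology} $\TC$ of \cite{Monod} is generated by the complements of metrically closed convex sets.
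\end{defn}

By \cite[Theorem 1.4]{LP}, the first two conditions in the following theorem are equivalent. Our main result is that they force the last one.

\begin{thm}\label{thm:main}
For any $\CAT(0)$ space $X$, the following are equivalent.
\begin{enumerate}
\item Some topology on $X$ induces the weak convergence of bounded nets.
\item $\TD$ is Hausdorff on every closed ball.
\item $\TD$ is Hausdorff on every separable closed convex subset.
\item $\TD$ is Hausdorff on $X$.
\item There are a Hilbert space $H$ and an injective map $\Phi\colon X\to H$, Lipschitz on bounded sets, such that for all bounded nets $(x_\alpha)$ and all $x\in X$,
\[x_\alpha\wto x\ \text{ in } X\quad\Longleftrightarrow\quad \Phi(x_\alpha)\wto\Phi(x)\ \text{ in } H.\]
\end{enumerate}
\end{thm}

No separability or boundedness is assumed. In particular, under these conditions every closed ball, with the topology $\TD$, is a \emph{uniform Eberlein compactum}: it is homeomorphic to a weakly compact subset of a Hilbert space.

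The implication (2)$\Rightarrow$(4) answers \cite[Problem 1.9]{LP}; it needs only a standard argument about increasing unions of compact spaces. The substance of the theorem is (4)$\Rightarrow$(5). Its proof uses a transfinite chain of weakly continuous closest-point projections. This method is borrowed from Banach space theory \cite{AL,Kubis}, and the use of families of functions with bounded overlap is borrowed from \cite{BRW}.

Apart from \cite{LP}, the closest works known to us are the following. Bijan Ahmadi Kakavandi \cite{Kak} found a topology for weak convergence when all half-spaces $\{z: d(z,x)\le d(z,y)\}$ are convex. Arian B\"erd\"ellima \cite{Ber}, and Philip Miller, B\"erd\"ellima and Max Wardetzky \cite{MBW}, studied topologies adapted to unbounded nets. The paper \cite{MBW} contains an existence criterion in terms of projections to geodesics, and a metrizability theorem for separable spaces.

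Problem 1.8 of \cite{LP} asks for the separation properties of the spaces $L^2(\Omega,X)$ with locally compact $X$. The answer does not require local compactness.

\begin{thm}\label{thm:L2}
Let $\Omega$ be a probability space, let $X$ be a $\CAT(0)$ space, and let $\mathcal T$ stand for either $\TD$ or $\TC$. Then $\mathcal T$ is Hausdorff on $L^2(\Omega,X)$ if and only if one of the following holds:
\begin{itemize}
\item $X$ is isometric to a convex subset of a Hilbert space;
\item $\Omega$ is purely atomic and $\mathcal T$ is Hausdorff on $X$.
\end{itemize}
\end{thm}

For geodesically complete targets we can tell exactly which pairs of maps are separated. A real function is \emph{affine} if it is affine along every geodesic.

\begin{thm}\label{thm:complete}
Let $\Omega$ be a probability space without atoms and let $X$ be a geodesically complete $\CAT(0)$ space. For $f,g\in L^2(\Omega,X)$, the following are equivalent.
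\begin{enumerate}
\item $f$ and $g$ have disjoint $\TD$-neighborhoods.
\item $f$ and $g$ have disjoint $\TC$-neighborhoods.
\item There is a Lipschitz affine function $\ell\colon X\to\R$ with $\ell\circ f\ne\ell\circ g$ in $L^2(\Omega,\R)$.
\end{enumerate}
\end{thm}

For instance, if $X$ is the hyperbolic plane, then any two nonempty $\TD$-open subsets of $L^2([0,1],X)$ meet. The same happens in the completed space of Riemannian metrics; see Example~\ref{ex:ebin}.

It is natural to ask whether the equality $\TD=\TC$ on balls can be added to the list in Theorem~\ref{thm:main}. It cannot. The following is the example requested in \cite[Problem 1.7]{LP}.

\begin{prop}\label{prop:example}
There is a bounded $\CAT(0)$ complex, made of countably many unit equilateral triangles, on which $\TD$ is compact and metrizable while $\TC$ is not Hausdorff.
\end{prop}

Finally, we answer a question of Nicolas Monod \cite{Monod}, restated as \cite[Problem 1.6]{LP}.

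\begin{thm}\label{thm:CH}
In the unit ball model of the infinite-dimensional complex hyperbolic space $\mathbb CH^\infty$, the topology $\TC$ is the restriction of the weak topology of the ambient Hilbert space. In particular, it is Hausdorff.
\end{thm}

The remaining problem listed in \cite{LP} is Gromov's question on convex hulls of compact sets. It was recently answered in the negative by Ariel Goodwin \cite{Goo}; see also \cite{Lyt}. We leave the following open.

\begin{quest}
Can the map $\Phi$ in Theorem~\ref{thm:main} always be chosen so that preimages of bounded sets are bounded?
\end{quest}

Section~\ref{sec:prel} collects the background, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:hilbert}. Section~\ref{sec:L2} treats $L^2$-maps, Section~\ref{sec:ex} contains the example, and Section~\ref{sec:CH} deals with $\mathbb CH^\infty$. The last four sections are independent of each other.

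\section{Preliminaries}\label{sec:prel}

\subsection{CAT(0)}
Our reference is \cite{BH}. We take $\CAT(0)$ spaces to be complete and geodesics to have constant speed. A space is \emph{geodesically complete} if every nonconstant geodesic is part of a line. Closed balls are denoted by $B_r(x)$. Unless a topology is named, the words closed, dense and separable refer to the metric.

The closest-point projection $P_C$ to a nonempty closed convex set $C$ is $1$-Lipschitz, and
\begin{equation}\label{eq:pyth}
d^2(x,y)\ge d^2(x,P_Cx)+d^2(P_Cx,y)\qquad\text{for all } y\in C.
\end{equation}

\subsection{General topology}
The \emph{density} of a metric space is the least infinite cardinal $\kappa$ such that the space has a dense subset of cardinality at most $\kappa$. We will repeatedly use that a continuous injection of a compact space into a Hausdorff space is an embedding. In particular, a compact space is metrizable if countably many continuous maps to metric spaces separate its points.

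\subsection{Weak convergence}
Weak limits are unique. Bounded nets have weakly convergent subnets, and bounded sequences have weakly convergent subsequences. Closed convex sets contain the weak limits of their nets; see \cite{Bac,LP}. Hence a bounded net converges weakly to $x$ as soon as all its weakly convergent subnets have the limit $x$.

We use the following facts from \cite[Proposition 3.1, Lemma 5.2, Corollary 5.3]{LP}, valid in every $\CAT(0)$ space.
\begin{itemize}
\item $\TD$ is finer than $\TC$ and coarser than the metric topology.
\item If a net converges weakly to $x$, then it $\TD$-converges to $x$.
\item Bounded $\TD$-closed sets are $\TD$-compact.
\end{itemize}
By the definition of $\TD$, a map defined on $(X,\TD)$ is continuous if it preserves the limits of weakly convergent sequences. In particular, continuity can be checked on balls.

The next lemma is the familiar description of weak limits as asymptotic centers.

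\begin{lem}\label{lem:opial}
Let $(x_\alpha)$ be a bounded net in a closed convex set $C\subset X$, and let $x\in C$. Put
\[D(y)=\liminf_\alpha\big(d^2(x_\alpha,y)-d^2(x_\alpha,x)\big).\]
If $x_\alpha\wto x$, then $D(y)\ge d^2(x,y)$ for all $y\in X$. Conversely, if $D\ge0$ on a dense subset of $C$, then $x_\alpha\wto x$ in $X$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:pyth} for the projection to $[xy]$. In the second, $D\ge0$ on all of $C$, since $D$ is continuous. If a subnet converges weakly to $y$, then $y\in C$, and the first claim gives $D(y)\le-d^2(x,y)$. Hence $y=x$.
\end{proof}

Consequently, the weak topology of a closed convex subset is the one induced from $X$. The same is clear for the coconvex topology. The lemma also shows that weak convergence in a product of two $\CAT(0)$ spaces is weak convergence of both components. Since $\{d\le r\}$ is closed and convex in $X\times X$, we get
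\begin{equation}\label{eq:lsc}
x_n\wto x,\quad y_n\wto y,\quad d(x_n,y_n)\le r\quad\Longrightarrow\quad d(x,y)\le r.
\end{equation}

\section{Maps to Hilbert spaces}\label{sec:hilbert}

Until the proof of Theorem~\ref{thm:main} at the end of this section, we assume that $\TD$ is Hausdorff on all closed balls of $X$. This property passes to closed convex subsets. Fix $o\in X$, and let $\mathcal L(X)$ be the set of $\TD$-continuous $1$-Lipschitz functions $X\to\R$ that vanish at $o$.

\subsection{Separating functions}
\begin{lem}\label{lem:normal}
The topology $\TD$ is normal and Hausdorff on $X$.
\end{lem}

\begin{proof}
Let $A_0,A_1$ be disjoint $\TD$-closed sets. The balls $B_n=B_n(o)$ are compact Hausdorff spaces for $\TD$. Suppose that $f_n\colon B_n\to[0,1]$ is $\TD$-continuous and equals $i$ on $A_i\cap B_n$; for $n=0$ such a function exists. Extend $f_n$ by the value $i$ to $A_i\cap B_{n+1}$, and then to $B_{n+1}$ by Tietze's theorem. The union of the resulting functions is $\TD$-continuous and equals $i$ on $A_i$. Thus $\TD$ is normal. Since points are $\TD$-closed, it is Hausdorff.
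\end{proof}

We need a Lipschitz version of Urysohn's lemma. For compact spaces with a lower semicontinuous metric such results are known \cite{JNR,Mat}; we include the argument in our setting.

\begin{lem}\label{lem:urysohn}
For any $a,b\in X$ there is $f\in\mathcal L(X)$ with $f(b)-f(a)=\frac12d(a,b)$.
\end{lem}

\begin{proof}
For $A\subset X$, let $B_r(A)=\bigcup_{x\in A}B_r(x)$. If $A$ is $\TD$-closed, so is $B_r(A)$. Indeed, let $y_n\in B_r(x_n)$ with $x_n\in A$ and $y_n\wto y$. A subsequence of $(x_n)$ converges weakly to some $x\in A$, and $y\in B_r(x)$ by \eqref{eq:lsc}.

We may assume $\delta=\frac12d(a,b)>0$. Let $Q$ be a countable dense subset of $[0,\delta]$ containing both ends. We construct $\TD$-closed sets $K_q^\pm$ for $q\in Q$, one index at a time, so that $K_q^-\cup K_q^+=X$ and
\begin{equation}\label{eq:gap}
d(x,y)>q-p\qquad\text{if } p<q,\ x\in K_p^-,\ y\in K_q^+.
\end{equation}
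Start with $K_0^-=\{a\}$, $K_\delta^+=\{b\}$ and $K_0^+=K_\delta^-=X$. For a new index $r$, consider the finite unions over the indices already treated,
\[A^-=\bigcup_{p<r}B_{r-p}(K_p^-),\qquad A^+=\bigcup_{q>r}B_{q-r}(K_q^+).\]
They are $\TD$-closed, and disjoint by \eqref{eq:gap}. By normality, $X$ is covered by two $\TD$-closed sets $K_r^-$ and $K_r^+$ that miss $A^+$ and $A^-$, respectively. This preserves \eqref{eq:gap}.

For $p<q$ we have $K_p^-\subset X\setminus K_q^+\subset K_q^-$. As in Urysohn's lemma, it follows that $f(x)=\inf\{q: x\in K_q^-\}$ is $\TD$-continuous. Moreover, $f(a)=0$ and $f(b)=\delta$. If $f(x)<p<q<f(y)$ with $p,q\in Q$, then $x\in K_p^-$ and $y\in K_q^+$. So $f$ is $1$-Lipschitz by \eqref{eq:gap}. It remains to subtract $f(o)$.
\end{proof}

For each pair $a,b$, fix such a function $f_{ab}$. Since these functions are $1$-Lipschitz, for any $S\subset X$ the family $\{f_{ab}: a,b\in S\}$ separates the points of the closure of $S$.

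\subsection{Weakly continuous projections}
Closest-point projections need not be $\TD$-continuous, even in a Hilbert space. We show that many of them are.

Let $C\ni o$ be a closed convex set and let $\mathcal A\subset\mathcal L(X)$. Call the pair $(C,\mathcal A)$ \emph{admissible} if $\mathcal A$ separates the points of $C$ and $f\circ P_C=f$ for all $f\in\mathcal A$. Its \emph{size} is the larger of the density of $C$ and the cardinality of $\mathcal A$. We order pairs by inclusion of both entries.

\begin{lem}\label{lem:adm}
Admissible pairs have the following properties.
\begin{enumerate}
\item If $(C,\mathcal A)$ is admissible, then $P_C\colon(X,\TD)\to(C,\TD)$ is continuous.
\item If $(C,\mathcal A)\le(C',\mathcal A')$ are admissible, then $P_C\circ P_{C'}=P_C$.
\item Let $(C_\xi,\mathcal A_\xi)$ be an increasing chain of admissible pairs, and let $C$ be the closure of $\bigcup C_\xi$. Then $P_{C_\xi}x\to P_Cx$ metrically for every $x$, and $(C,\bigcup\mathcal A_\xi)$ is admissible.
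\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x_n\wto x$, and let $y\in C$ be the weak limit of a subnet of the bounded sequence $(P_Cx_n)$. For $f\in\mathcal A$ we have $f(y)=\lim f(x_n)=f(x)=f(P_Cx)$. Hence $y=P_Cx$.

(2) Every $f\in\mathcal A$ takes the value $f(x)$ at both $P_CP_{C'}x$ and $P_Cx$.

(3) By \eqref{eq:pyth},
\[d^2(P_Cx,P_{C_\xi}x)\le d^2(x,C_\xi)-d^2(x,C)\to0.\]
Passing to the limit, we get $f\circ P_C=f$ for $f\in\bigcup\mathcal A_\xi$. If all these functions agree at $x,y\in C$, then $P_{C_\xi}x=P_{C_\xi}y$ for all $\xi$, and so $x=y$.
\end{proof}

\begin{lem}\label{lem:closing}
Let $S_0\subset X$ and $\mathcal A_0\subset\mathcal L(X)$ have cardinality at most an infinite cardinal $\lambda$. Then there is an admissible pair $(C,\mathcal A)$ of size at most $\lambda$ with $S_0\subset C$ and $\mathcal A_0\subset\mathcal A$.
\end{lem}

\begin{proof}
Assume $o\in S_0$. Choose increasing sequences $S_n\subset X$ and $\mathcal A_n\subset\mathcal L(X)$ of sets of cardinality at most $\lambda$ as follows.
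\begin{itemize}
\item For all $a,b\in S_n$, put the midpoint of $[ab]$ into $S_{n+1}$ and put $f_{ab}$ into $\mathcal A_{n+1}$.
\item For each finite $E\subset S_n$ and each $f\in\mathcal A_n$, consider the map
\[X\to\R\times\R^E,\qquad x\mapsto\big(f(x),(d(x,y))_{y\in E}\big).\]
Put into $S_{n+1}$ a countable set whose image is dense in the image of $X$.
\end{itemize}
Let $S=\bigcup S_n$ and $\mathcal A=\bigcup\mathcal A_n$. The closure $C$ of $S$ is convex, and $\mathcal A$ separates its points.

Fix $x\in X$ and $f\in\mathcal A$. For every finite set $E\subset S$ containing $o$ and every $\varepsilon\in(0,1)$, there is $x_{E,\varepsilon}\in S$ such that
\[|f(x_{E,\varepsilon})-f(x)|<\varepsilon,\qquad |d(x_{E,\varepsilon},y)-d(x,y)|<\varepsilon\quad\text{for } y\in E.\]
These points form a bounded net in $C$, and $d(x_{E,\varepsilon},y)\to d(x,y)$ for all $y\in C$. Since $P_Cx$ minimizes $d(x,\cdot)$ on $C$, Lemma~\ref{lem:opial} shows that the net converges weakly to $P_Cx$. Therefore $f(P_Cx)=\lim f(x_{E,\varepsilon})=f(x)$.
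\end{proof}

\subsection{Coordinates}
Call a family $\mathcal F\subset\mathcal L(X)$ \emph{$n$-sparse} if, at each $x\in X$, at most $n(1+d(o,x))^n$ of its members are nonzero. There are only countably many bounds of this form, which is what allows the following induction to pass all cardinals.

\begin{prop}\label{prop:sparse}
There are families $\mathcal F_1,\mathcal F_2,\ldots\subset\mathcal L(X)$ such that $\mathcal F_n$ is $n$-sparse and $\bigcup\mathcal F_n$ separates the points of $X$.
\end{prop}

\begin{proof}
We use induction on the density $\kappa$ of $X$. If $\kappa=\aleph_0$, countably many functions $f_{ab}$ separate points, and we put one of them into each $\mathcal F_n$.

Let $\kappa>\aleph_0$ and let $\{z_\xi:\xi<\kappa\}$ be dense in $X$. Start with the admissible pair $(\{o\},\varnothing)$. Apply Lemma~\ref{lem:closing} at successor ordinals and Lemma~\ref{lem:adm}(3) at limit ordinals. We obtain an increasing chain of admissible pairs $(C_\xi,\mathcal A_\xi)$, $\xi\le\kappa$, of size at most $\max\{|\xi|,\aleph_0\}$, with $z_\xi\in C_{\xi+1}$. In particular, $C_\kappa=X$. Write $P_\xi=P_{C_\xi}$.

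For $\xi\le\eta$, Lemma~\ref{lem:adm}(2) and \eqref{eq:pyth} give
\[d^2(P_\xi x,P_\eta x)\le d^2(o,P_\eta x)-d^2(o,P_\xi x).\]
So $d^2(o,P_\xi x)$ is nondecreasing in $\xi$, and summing over finite sets of ordinals yields
\begin{equation}\label{eq:bessel}
\sum_{\xi<\kappa}d^2(P_\xi x,P_{\xi+1}x)\le d^2(o,x).
\end{equation}

For $\xi<\kappa$, the space $C_{\xi+1}$ has density less than $\kappa$. Let $\mathcal F_{\xi,n}\subset\mathcal L(C_{\xi+1})$ be the families provided by the induction hypothesis. For $k\ge1$, set $\theta_k(t)=\operatorname{sign}(t)\max\{|t|-\frac1k,0\}$ and
\[\mathcal H_{n,k}=\Big\{\theta_k\circ\tfrac12\big(g\circ P_{\xi+1}-g\circ P_\xi\big):\ \xi<\kappa,\ g\in\mathcal F_{\xi,n}\Big\}.\]
By Lemma~\ref{lem:adm}(1), $\mathcal H_{n,k}\subset\mathcal L(X)$.

Suppose that the member of $\mathcal H_{n,k}$ given by $\xi$ and $g$ is nonzero at $x$. Then $d(P_\xi x,P_{\xi+1}x)>\frac1k$. By \eqref{eq:bessel}, this leaves at most $k^2d^2(o,x)$ choices of $\xi$. Moreover, $g$ is nonzero at $P_\xi x$ or at $P_{\xi+1}x$, and both points are within distance $d(o,x)$ of $o$. For given $\xi$, this leaves at most $2n(1+d(o,x))^n$ choices of $g$. Thus $\mathcal H_{n,k}$ is $N$-sparse for all $N\ge 2nk^2+2$.

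Next, let $x\ne y$, and let $\eta$ be the least ordinal with $P_\eta x\ne P_\eta y$. It is not zero, and by Lemma~\ref{lem:adm}(3) it is not a limit ordinal. So $\eta=\xi+1$. For some $n$, a function $g\in\mathcal F_{\xi,n}$ separates $P_{\xi+1}x$ from $P_{\xi+1}y$. Since $P_\xi x=P_\xi y$, the function $g\circ P_{\xi+1}-g\circ P_\xi$ separates $x$ from $y$. For large $k$, so does the corresponding member of $\mathcal H_{n,k}$.

Finally, assign distinct integers $N\ge2nk^2+2$ to the pairs $(n,k)$, and set $\mathcal F_N=\mathcal H_{n,k}$. Let the remaining families be empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (1)$\Rightarrow$(2) is part of \cite[Theorem 1.4]{LP}. Lemma~\ref{lem:normal} gives (2)$\Rightarrow$(4), and (4) clearly implies (2) and (3). For (5)$\Rightarrow$(1), pull back the weak topology of $H$ by $\Phi$.

(2)$\Rightarrow$(5). Take the families from Proposition~\ref{prop:sparse}, and define
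\[\Phi\colon X\to H=\bigoplus_{n\ge1}\ell^2(\mathcal F_n),\qquad \Phi(x)=\Big(\frac{f(x)}{\sqrt{n!}}\Big)_{n\ge1,\ f\in\mathcal F_n}.\]
We have $\Phi(o)=0$, and for $x,y\in B_r(o)$,
\[\|\Phi(x)-\Phi(y)\|^2\le d^2(x,y)\sum_{n\ge1}\frac{2n(1+r)^n}{n!}.\]
So $\Phi$ is well defined and Lipschitz on bounded sets. It is injective because its coordinates separate points.

If $x_\alpha\wto x$, then $(\Phi(x_\alpha))$ is bounded and converges to $\Phi(x)$ in each coordinate, hence weakly. Conversely, let $(x_\alpha)$ be bounded and $\Phi(x_\alpha)\wto\Phi(x)$. The limit $y$ of any weakly convergent subnet of $(x_\alpha)$ satisfies $\Phi(y)=\Phi(x)$. Thus $y=x$, and $x_\alpha\wto x$.

(3)$\Rightarrow$(2). We pass through the Fr\'echet--Urysohn property, whose relevance is pointed out in \cite[Remark 5.4]{LP}. For a bounded set $A$, let $A'$ be the set of weak limits of sequences in $A$. We claim that $A'$ is $\TD$-closed. Suppose that $z_{ij}\in A$, that $z_{ij}\wto y_i$ as $j\to\infty$, and that $y_i\wto x$. All these points lie in a bounded separable closed convex set $C$. By (3) and Lemma~\ref{lem:urysohn}, applied to $C$, the compact space $(C,\TD)$ is metrizable. So a sequence of points $z_{ij}$ converges to $x$ in this topology. It has a weakly convergent subsequence, whose limit must be $x$. Hence $x\in A'$.

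Now let a net in a closed ball $B$ be $\TD$-convergent to $x$, and let a subnet converge weakly to $y$. Suppose $y\ne x$. By Lemma~\ref{lem:opial}, the subnet eventually lies in $A=\{z\in B: d(z,y)\le d(z,x)\}$. Hence $x\in A'$. But by the same lemma no sequence in $A$ converges weakly to $x$. Thus $x=y$, so $\TD$-limits in $B$ are unique.
\end{proof}

\section{Spaces of maps}\label{sec:L2}

The space $L^2(\Omega,X)$ consists of the measurable maps with separable range and square-integrable distance to a point of $X$, up to null sets. With the metric $d^2(f,g)=\int d^2(f(\omega),g(\omega))\,d\omega$ it is $\CAT(0)$, and its geodesics are the pointwise geodesics; see \cite{Monod}. The \emph{simple} maps, that is, those with finitely many values, are dense. For a measurable $E\subset\Omega$ we have
\[L^2(\Omega,X)=L^2(E,X)\times L^2(\Omega\setminus E,X).\]
We write $|E|$ for the measure of $E$ and identify points of $X$ with constant maps. Two maps are \emph{inseparable} if they have no disjoint $\TD$-neighborhoods.

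The idea comes from Young measures: a rapidly oscillating map is weakly close to the barycenter of its values. In a curved space, barycenters taken in several stages depend on the stages (compare \cite{EM}), and this produces inseparable maps.

\subsection{Oscillation}
In this subsection $\Omega$ has no atoms. Partitions are finite and measurable, and all measures on $X$ have finite support.

The \emph{barycenter} $\bary\mu$ of a nonzero positive measure $\mu$ is the unique minimum point of $z\mapsto\int d^2(z,a)\,d\mu(a)$. A \emph{splitting} replaces $\mu$ by $\mu-t\delta_a+t\nu$, where $0\le t\le\mu(\{a\})$ and $\nu$ is a probability measure with $\bary\nu=a$. We write $y\prec\mu$ if $\mu$ is obtained from $\delta_y$ by finitely many splittings.

Let $\nu$ be a probability measure and let $\Pi$ be a partition of a set $E\subset\Omega$. A map $f$ is \emph{$\nu$-distributed on $\Pi$} if $|A\cap f^{-1}(z)|=|A|\,\nu(\{z\})$ for all $A\in\Pi$ and $z\in X$. Such maps exist because there are no atoms. They are also $\nu$-distributed on all coarser partitions.

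\begin{lem}\label{lem:osc}
Let $f$ be a simple map that equals $\bary\nu$ on $E$, and let $U\ni f$ be $\TD$-open. There is a partition $\Pi$ of $E$ such that $U$ contains every map that is $\nu$-distributed on $\Pi$ and agrees with $f$ outside $E$.
\end{lem}

\begin{proof}
Otherwise, for each $\Pi$ choose such a map $f_\Pi\notin U$. These maps form a bounded net, directed by refinement. Let $g$ be simple. Once $g$ is constant on the members of $\Pi$, we have
\[d^2(f_\Pi,g)-d^2(f_\Pi,f)\ge\int_E\int_X\big(d^2(z,g(\omega))-d^2(z,\bary\nu)\big)\,d\nu(z)\,d\omega\ge0.\]
By Lemma~\ref{lem:opial}, $f_\Pi\wto f$. Hence the net eventually lies in $U$, a contradiction.
\end{proof}

\begin{lem}\label{lem:insep}
If $y\prec\mu$, then the constant maps $y$ and $\bary\mu$ are inseparable.
\end{lem}

\begin{proof}
Let $U\ni y$ and $V\ni\bary\mu$ be $\TD$-open. By Lemma~\ref{lem:osc}, there is a partition $\Pi$ of $\Omega$ such that $V$ contains all maps that are $\mu$-distributed on $\Pi$. We find such a map in $U$ by following the splittings.

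The constant map $y\in U$ is $\delta_y$-distributed on $\Pi$. Suppose that $f\in U$ is $\sigma$-distributed on $\Pi$, and let $\sigma'=\sigma-t\delta_a+t\nu$ be a splitting. Choose $E\subset f^{-1}(a)$ with $|E\cap A|=t|A|$ for all $A\in\Pi$. By Lemma~\ref{lem:osc}, we can change $f$ on $E$, without leaving $U$, so that it becomes $\nu$-distributed on $\{E\cap A: A\in\Pi\}$. The new map is $\sigma'$-distributed on $\Pi$.
\end{proof}

Let $R\subset X\times X$ be the set of pairs that are inseparable in $L^2(E,X)$ for every $E\subset\Omega$ of positive measure. It is symmetric and contains the diagonal. By Lemma~\ref{lem:insep}, it contains $(\bary\mu,y)$ whenever $y\prec\mu$.

\begin{lem}\label{lem:R}
The set $R$ is closed and convex. If $(f(\omega),g(\omega))\in R$ for almost all $\omega$, then $f,g\in L^2(\Omega,X)$ are inseparable.
\end{lem}

\begin{proof}
Since $\TD$-open sets are metrically open, a metric limit of inseparable pairs is inseparable. So $R$ is closed. Approximating $(f,g)$ by simple maps into $R$, we may also assume in the last claim that $f$ and $g$ are simple.

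Let $U\ni f$ and $V\ni g$ be $\TD$-open. Partition $\Omega$ into sets $E_1,\dots,E_k$ of positive measure on which both maps are constant almost everywhere. Extension by $f$ and extension by $g$ are $\TD$-continuous maps $L^2(E_1,X)\to L^2(\Omega,X)$. The preimages of $U$ and $V$ under these two maps intersect, by the definition of $R$. Thus we can change $f$ and $g$ on $E_1$ so that they agree there and still lie in $U$ and $V$, respectively. Repeating this on $E_2,\dots,E_k$ gives a point of $U\cap V$.

For convexity, let $(x_t,y_t)$, $t\in[0,1]$, be a geodesic with ends in $R$. Fix $t$, and let $U\ni x_t$ and $V\ni y_t$ be $\TD$-open in $L^2(E,X)$. Note that $x_t=\bary((1-t)\delta_{x_0}+t\delta_{x_1})$, and likewise for $y_t$. Take a common refinement of the two partitions given by Lemma~\ref{lem:osc}, and a set $E'\subset E$ occupying the proportion $t$ of each of its members. The map equal to $x_1$ on $E'$ and to $x_0$ elsewhere lies in $U$. The corresponding map with values $y_1,y_0$ lies in $V$. We have just shown that these maps are inseparable, so $U\cap V\ne\varnothing$.
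\end{proof}

\subsection{Flatness}
\begin{proof}[Proof of Theorem~\ref{thm:L2}]
If $X$ is a closed convex subset of a Hilbert space, so is $L^2(\Omega,X)$. Then half-spaces show that $\TC$, and hence $\TD$, is Hausdorff.

Let $\Omega$ be purely atomic. Evaluation at an atom is the projection to a factor, so it is continuous for $\mathcal T$. These evaluations separate points. On the other hand, $X$ sits in $L^2(\Omega,X)$ as a closed convex subset. Thus $\mathcal T$ is Hausdorff on one of these spaces if and only if it is Hausdorff on the other.

Finally, suppose that $\Omega$ is not purely atomic and that $\mathcal T$ is Hausdorff on $L^2(\Omega,X)$. Then $\TD$ is Hausdorff on $L^2(E,X)$, where $E$ is the atomless part of $\Omega$. By Lemma~\ref{lem:insep}, $y\prec\mu$ implies $y=\bary\mu$.

Let $m$ be the midpoint of $a_0,a_1\in X$. Let $\gamma\colon[0,1]\to X$ be the geodesic from $m$ to a point $z$, and put $L=d(m,z)$. For $0<t<1$, two splittings give
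\[\gamma(t)\prec t\delta_z+\tfrac{1-t}2(\delta_{a_0}+\delta_{a_1}).\]
So $\gamma(t)$ is the barycenter of this measure. Consider the Lipschitz function $u(s)=\frac12d^2(a_0,\gamma(s))+\frac12d^2(a_1,\gamma(s))$. We see that
\[s\mapsto tL^2(1-s)^2+(1-t)u(s)\]
is minimal at $s=t$. Hence $u'(t)=2tL^2$ for almost all $t$, and $u(1)-u(0)=L^2$. This is the Euclidean formula for a median:
\[d^2(z,m)=\tfrac12d^2(z,a_0)+\tfrac12d^2(z,a_1)-\tfrac14d^2(a_0,a_1).\]

The rest is standard. Fix $o\in X$. By the formula, the kernel
\[K(x,y)=\tfrac12\big(d^2(o,x)+d^2(o,y)-d^2(x,y)\big)\]
is affine in each variable. Consider a sum $\sum c_ic_jK(x_i,x_j)$. Since $K(o,\cdot)=0$, we may assume $\sum c_i=0$. Merge the points with positive coefficients, two at a time along geodesics, into one point $p$. Merge those with negative coefficients into a point $q$. The sum becomes $c^2d^2(p,q)\ge0$, where $c$ is the sum of the positive coefficients. Thus $K$ is positive semidefinite, and $X$ embeds isometrically into a Hilbert space. The image is convex because $X$ is geodesic.
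\end{proof}

\subsection{Affine functions}
Now let $\Omega$ be without atoms and let $X$ be geodesically complete. Denote by $\Psi(x,y)$ the distance from $(x,y)$ to $R$. By Lemma~\ref{lem:R}, the function $\Psi$ is convex and $1$-Lipschitz in each variable. It is symmetric and vanishes on the diagonal.

\begin{lem}\label{lem:invariant}
If $y\prec\mu$, then $\Psi(w,y)=\Psi(w,\bary\mu)$ for all $w\in X$.
\end{lem}

\begin{proof}
Set $x=\bary\mu$ and assume $x\ne y$. Choose a line $\gamma$ with $\gamma(0)=x$ and $\gamma(1)=y$. We first find a measure $\mu'$ with $\gamma(\frac98)\prec\mu'$ and $\bary\mu'=x$.

By the first variation formula and convexity, $x$ is the barycenter of a measure $\sigma$ if and only if
\[\int_{a\ne x} d(x,a)\cos\angle_x(a,z)\,d\sigma(a)\le0\qquad\text{for all } z\ne x.\]
For each atom $a$ of $\mu$, extend $[xa]$ to a geodesic $[xa^*]$ three times as long. Let $\mu^*$ be the image of $\mu$ under $a\mapsto a^*$. By the criterion, $\bary\mu^*=x$.

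Perform the following splittings:
\begin{align*}
\delta_{\gamma(9/8)}
&\to\tfrac14\delta_{\gamma(3/2)}+\tfrac34\delta_y\\
&\to\tfrac14\delta_{\gamma(3/2)}+\tfrac34\mu\\
&\to\tfrac14\delta_{\gamma(3/2)}+\tfrac14\mu^*+\tfrac12\delta_x\\
&\to\tfrac14\delta_{\gamma(3/2)}+\tfrac14\mu^*+\tfrac18\delta_{\gamma(-3)}+\tfrac38\delta_y\\
&\to\big(\tfrac14\delta_{\gamma(3/2)}+\tfrac18\delta_{\gamma(-3)}\big)+\tfrac14\mu^*+\tfrac38\mu=:\mu'.
\end{align*}
The third step uses $a=\bary(\frac23\delta_x+\frac13\delta_{a^*})$. Each of the three summands of $\mu'$ has barycenter $x$, hence so has $\mu'$.

Iterating along the same line, we get $(x,\gamma((\frac98)^n))\in R$ for all $n\ge0$. By convexity, $\Psi(x,\gamma(t))=0$ for $t\ge0$. For any $w$, the convex function $t\mapsto\Psi(w,\gamma(t))$ is therefore bounded on $[0,\infty)$, and so it is nonincreasing on $\R$. Taking $w=\gamma(s)$ with $s<0$, we obtain
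\[\Psi(x,\gamma(s))=\Psi(\gamma(s),\gamma(0))\le\Psi(\gamma(s),\gamma(s))=0.\]
Thus, for any $w$, the convex function $t\mapsto\Psi(w,\gamma(t))$ is bounded on all of $\R$, and so it is constant.
\end{proof}

\begin{lem}\label{lem:affine}
If $(x_0,y_0)\notin R$, then a $1$-Lipschitz affine function separates $x_0$ from $y_0$.
\end{lem}

\begin{proof}
Put $h=\Psi(x_0,\cdot)$, so that $h(x_0)=0<h(y_0)$. If $\mu'$ is obtained from a probability measure $\mu$ by splittings, then $\bary\mu\prec\mu'$. By Lemma~\ref{lem:invariant}, splittings therefore do not change $h(\bary\mu)$. By scaling, this holds for all nonzero positive measures.

Let $W$ be the vector space of finitely supported signed measures on $X$. Let $N\subset W$ be spanned by the differences $\nu-\delta_{\bary\nu}$, where $\nu$ is a probability measure. The map $q\colon X\to W/N$, $q(x)=\delta_x+N$, is affine along geodesics. Since $X$ is geodesically complete, $q(X)$ contains the line through any two of its points. So $q(X)$ is an affine subspace.

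We claim that $q(x)=q(y)$ implies $h(x)=h(y)$. Write
\[\delta_x-\delta_y=\sum c_i(\nu_i-\delta_{\bary\nu_i})\qquad\text{and put}\qquad\rho=\sum|c_i|\,\delta_{\bary\nu_i}.\]
Let $\sigma\ge0$ be any measure. In $\delta_x+\rho+\sigma$, split $|c_i|\delta_{\bary\nu_i}$ into $|c_i|\nu_i$ for all $i$ with $c_i<0$. In $\delta_y+\rho+\sigma$, do the same for all $i$ with $c_i>0$. The results coincide, and hence
\[h(\bary(\delta_x+\rho+\sigma))=h(\bary(\delta_y+\rho+\sigma)).\]
Applying this $k$ times gives $h(\bary(k\delta_x+\rho))=h(\bary(k\delta_y+\rho))$. By the minimizing property,
\[k\,d^2(x,\bary(k\delta_x+\rho))\le\int d^2(x,a)\,d\rho(a),\]
and similarly for $y$. Letting $k\to\infty$ proves the claim.

Thus $h=\bar h\circ q$ for a finite convex function $\bar h$ on the affine space $q(X)$. By the algebraic Hahn--Banach theorem, $\bar h$ has an affine minorant that touches it at $q(y_0)$. Composing with $q$, we get an affine function $\ell\le h$ on $X$ with $\ell(y_0)=h(y_0)$. In particular, $\ell(x_0)\le0<\ell(y_0)$. Along any unit-speed line, $\ell$ is bounded above by $\mathrm{const}+|t|$, so its slope lies in $[-1,1]$. Hence $\ell$ is $1$-Lipschitz.
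\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Assume (3). For a suitable $E\subset\Omega$, the function $u\mapsto\int_E\ell\circ u$ separates $f$ from $g$. It is Lipschitz and affine on $L^2(\Omega,X)$, hence $\TC$-continuous. This gives (2), which implies (1).

If (3) fails, then the essential range of $(f,g)$ lies in the closed set $\{(x,y):\ell(x)=\ell(y)\}$ for every Lipschitz affine $\ell$. By Lemma~\ref{lem:affine}, it lies in $R$. A map with separable range takes almost all its values in its essential range. So $f$ and $g$ are inseparable by Lemma~\ref{lem:R}.
\end{proof}

\begin{ex}\label{ex:ebin}
Let $M$ be a closed orientable manifold of dimension $n\ge2$. By \cite{Cav}, the $L^2$-completion of the space of Riemannian metrics on $M$ is $L^2(M,X)$, where $X$ is the completion of the space of positive definite matrices with the metric $\operatorname{tr}(g^{-1}\dot g\,g^{-1}\dot g)\sqrt{\det g}$. With the radial coordinate $\frac4{\sqrt n}(\det g)^{1/4}$, this $X$ is the Euclidean cone over a rescaled copy of $SL_n(\R)/SO_n$. It is geodesically complete. Every ray from the tip is a leg of a convex tripod, so all affine functions are constant. Hence any two nonempty $\TD$-open subsets of $L^2(M,X)$ meet.
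\end{ex}

\section{Example}\label{sec:ex}

The construction refines the counting argument of \cite[Lemma 4.1]{LP}. Ramsey's theorem lets us use a graph with only one vertex of infinite degree, and this makes the weak topology Hausdorff. Iterated convex hulls in cones over graphs are also the mechanism in \cite{Goo,Lyt}.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
For $n\ge4$, let $A_n$ be the set of three-element subsets of $\{1,\dots,n\}$, called \emph{triples}. We build a finite graph $Y_n$, starting with the vertices $A_n\cup\{p\}$. For each four-element set $Q\subset\{1,\dots,n\}$, add three vertices $q_Q,m_Q,m_Q'$. Join $q_Q$ to $p$, $m_Q$ and $m_Q'$. Join $m_Q$ to two of the four triples contained in $Q$, and join $m_Q'$ to the other two. These edges form a tree $T_Q$ whose leaves are $p$ and four triples.

Every cycle in $Y_n$ is a concatenation of paths between leaves of such trees. A path from $p$ to a triple has three edges, so a cycle through $p$ has at least six edges. Two different trees share at most one triple. So a cycle avoiding $p$ consists of at least three paths, each with at least two edges. Thus $Y_n$ has girth at least six. The same holds for the graph $Y$ obtained from the disjoint union of all $Y_n$ by identifying the vertices $p$.

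Let $X$ be the simplicial cone over $Y$ with apex $o$, in which every triangle is equilateral with side $1$. The link of $o$ is $Y$ with edges of length $\frac\pi3$, and the links of the other vertices are trees. By the link condition \cite[Chapter II.5]{BH}, $X$ is a bounded $\CAT(0)$ space. It is the union of the compact convex cones $X_n$ over $Y_n$, glued along the segment $I=[op]$.

A geodesic from $x\in X_n$ to $y\in X_m$, $m\ne n$, meets $I$. Hence $d(x,y)\ge d(x,I)$ and $P_{X_m}x=P_Ix$. By Lemma~\ref{lem:opial},
\begin{equation}\label{eq:escape}
x_k\in X_{n_k},\quad n_k\to\infty,\quad P_Ix_k\to c\quad\Longrightarrow\quad x_k\wto c.
\end{equation}
Every sequence in $X$ has a subsequence that either converges metrically in some $X_n$ or is as in \eqref{eq:escape}. In both cases, the images of the subsequence under $P_{X_m}$ converge metrically to the image of its weak limit. So each $P_{X_m}$ is continuous from $\TD$ to the metric topology. These maps separate points. Therefore the compact topology $\TD$ is metrizable.

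Put $A=\{o\}\cup\bigcup A_n\subset X$. The angle at $o$ between $p$ and any triple is $\pi$, so $P_I(A)=\{o\}$. Since each $A_n$ is finite, \eqref{eq:escape} shows that $A$ is $\TD$-closed.

For a vertex $y\in Y$, let $\lambda y$ be the point of $[oy]$ at distance $\lambda$ from $o$. If $y_1\ne y_2$ are neighbors of $y$ in $Y$, then $\lambda y_1$ and $\lambda y_2$ have the midpoint $\frac\lambda2y$, as one sees in the rhombus $oy_1yy_2$.

Let closed convex sets $C_1,\dots,C_k$ cover $A$. By Ramsey's theorem, for every large $n$ there is a four-element set $Q$ whose four triples in $A_n$ lie in the same $C_i$. This $C_i$ contains $\frac12m_Q$ and $\frac12m_Q'$, and therefore $\frac14q_Q$. Some index $i$ occurs for two different values of $n$. For this index, $C_i$ contains $\frac18p$.

Thus $\frac18p\notin A$ belongs to the $\TC$-closure of $A$, and $\TC\ne\TD$. Being strictly coarser than a compact topology, $\TC$ is not Hausdorff.
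\end{proof}

\section{Complex hyperbolic space}\label{sec:CH}

Let $\B$ be the open unit ball of the complex Hilbert space $\ell^2$, with coordinates $w_1,w_2,\dots$. On $\mathbb C\oplus\ell^2$ consider the Hermitian form $\langle v,v\rangle=-|v_0|^2+\sum_{j\ge1}|v_j|^2$. A \emph{lift} of $w\in\B$ is a multiple $v$ of $(1,w)$ with $\langle v,v\rangle=-1$. The space $\mathbb CH^\infty$ is $\B$ with the metric given by $\cosh d(w,\tilde w)=|\langle v,\tilde v\rangle|$; see \cite{GR} and \cite[Chapter II.10]{BH}.

Every unit-speed geodesic has a lift $v(t)$ with
\begin{equation}\label{eq:geod}
v''=v,\qquad\langle v',v'\rangle=1,\qquad\langle v,v'\rangle=0.
\end{equation}
The group of the form acts on $\B$ by isometries. It is transitive on points and contains the unitary group of $\ell^2$. Its elements act by fractional linear maps whose denominators are bounded away from zero on the closed ball $\bar\B$. Hence they are homeomorphisms of $\bar\B$ for the weak topology of $\ell^2$, which we denote by $\mathcal W$.

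We need convex sets that contain whole $\mathcal W$-neighborhoods. They are obtained by flaring a tube around a complex hyperplane, in the spirit of Michael Anderson's construction \cite{And}.

\begin{lem}\label{lem:tube}
Let $x\in\B$ with $x_1\ne0$. Then there are $\varepsilon>0$ and a closed convex subset $C$ of $\mathbb CH^\infty$ that contains $\{w\in\B:|w_1|<\varepsilon\}$ but not $x$.
\end{lem}

\begin{proof}
On $\{w_1\ne0\}$, put
\[s(w)=\frac{\sqrt{1-|w|^2}}{|w_1|}=\frac1{|v_1|}.\]
Let $S=s(x)+1$ and choose $K>\max\{S+3,-\log|x_1|\}$. Define
\[F=\log|w_1|-Ks,\qquad C=\{w_1=0\}\cup\{F\le-KS\}.\]
The set $C$ is closed, it contains $\{|w_1|<e^{-KS}\}$, and it does not contain $x$.

Suppose that a unit-speed geodesic with ends in $C$ leaves $C$. Since $F\to-\infty$ as $w_1\to0$, the restriction of $F$ to the geodesic has an interior maximum point, at which $F>-KS$. There $s<S$, because $\log|w_1|<0$. We compute at this point.

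Take a lift as in \eqref{eq:geod}, and put $\alpha=v_1'/v_1$ and $\beta=v_0'/v_0$. The vector $v'-\beta v$ has vanishing $0$-th coordinate, and its Hermitian square is $1-|\beta|^2$. Hence $|v_1'-\beta v_1|^2\le1-|\beta|^2$, which gives
\[|\beta|\le1,\qquad|\alpha-\beta|\le s,\qquad|\alpha+\beta|\le2+s.\]
Since $\alpha'=1-\alpha^2$, $\beta'=1-\beta^2$ and $s'=-s\Re\alpha$, we have
\begin{align*}
F'&=\Re(\alpha-\beta)+Ks\Re\alpha,\\
F''&=-\Re(\alpha^2-\beta^2)+Ks\big(1-2(\Re\alpha)^2+(\Im\alpha)^2\big).
\end{align*}
From $F'=0$ we get $|\Re\alpha|\le1/K$. Therefore
\[F''\ge s\big(K-\tfrac2K-2-s\big)>0,\]
which is impossible at a maximum. So $C$ is convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CH}]
Let $C$ be a nonempty closed convex subset of $\mathbb CH^\infty$, and let $x\notin C$. Using the group action, we may assume that $P_Cx=0$ and $x=(-r,0,\dots)$ with $r>0$. Geodesics from $0$ are straight, and angles at $0$ are Euclidean. Since the angle at $P_Cx$ between $x$ and any other point of $C$ is at least $\frac\pi2$, we have $C\subset\{\Re w_1\ge0\}$. This set is $\mathcal W$-closed and misses $x$. Hence $C$ is $\mathcal W$-closed in $\B$, and $\TC\subset\mathcal W$.

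Conversely, let $A$ be $\mathcal W$-closed in $\B$ and let $x\in\B\setminus A$. The $\mathcal W$-closure $\bar A$ of $A$ in $\bar\B$ is $\mathcal W$-compact and misses $x$. Given $z\in\bar A$, choose $y\in\B$ off the complex line through $x$ and $z$. Then some closed complex affine hyperplane contains $y$ and $z$ but not $x$. An element of the group moves this hyperplane to $\{w_1=0\}$. By Lemma~\ref{lem:tube}, there are a $\mathcal W$-neighborhood $U_z$ of $z$ in $\bar\B$ and a closed convex set $C_z$ with $U_z\cap\B\subset C_z$ and $x\notin C_z$.

Finitely many of the sets $U_z$ cover $\bar A$. The corresponding sets $C_z$ cover $A$ and miss $x$. Thus $A$ is $\TC$-closed, and $\TC=\mathcal W$ on $\B$.
\end{proof}

\end{document}
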